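\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\intcurr}{\mathbf{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\rstr}{\mathbin{\llcorner}}

\begin{document}

\title[Intrinsic Flat Arzela-Ascoli Theorems]
{A Short Proof of the Intrinsic Flat Arzela-Ascoli Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
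Sormani proved two Arzela-Ascoli Theorems for intrinsic flat convergence. One concerns Lipschitz maps into a fixed compact space. The other concerns uniformly local isometries whose domains and ranges both vary, and there one has to show that the images of converging points do not disappear.

Here both theorems are proven directly from the basic properties of currents. Disappearance is ruled out by carrying a single tuple of Lipschitz functions from the domain to the range. The argument requires no slicing, no convergence of balls and no bounds on mass or diameter. In a final section the limit map is shown to be current preserving, and short proofs are given of two related theorems of Sormani.
\end{abstract}

\maketitle

\section{Introduction}

When two sequences of spaces converge, one would like maps between them to converge as well. For Gromov-Hausdorff convergence of compact spaces, equicontinuity suffices to produce a converging subsequence, by work of Gromov and Grove-Petersen \cite{Gromov} \cite{GP}. For the intrinsic flat convergence of Sormani-Wenger \cite{SW} it does not, because the maps may take values in regions which leave no trace in the limit.

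In \cite{Sor}, Sormani identified two settings in which a limit map exists nonetheless. In the first, the maps are uniformly Lipschitz and the range is a fixed compact space \cite[Theorem 6.1]{Sor}. In the second and deeper one, the ranges also converge in the intrinsic flat sense, and the maps are current preserving isometries on balls of a fixed radius \cite[Theorem 8.1]{Sor}. Sinaei-Sormani have applied the second theorem to covering spaces \cite{SS}. Both are proven below in full [Theorems~\ref{AA-Lip} and~\ref{AA-isom}].

The proof of the second theorem in \cite{Sor} treats balls as integral current spaces. The Ambrosio-Kirchheim Slicing Theorem is applied to justify this, then to show that balls about converging points subconverge \cite[Lemma 4.1]{Sor}, and once more to obtain a Bolzano-Weierstrass Theorem \cite[Theorem 7.1]{Sor}. One also needs to know that a nonzero ball has positive intrinsic flat distance from the zero space. An earlier approach, mentioned in \cite{Sor}, relied on filling volumes. The later theorem of Huang-Lee-Perales on converging points \cite[Theorem 2.9]{HLP}, which is close in content to Lemma~\ref{transfer} below, is deduced from the same two results of \cite{Sor}.

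None of these ingredients is needed here. Near a point of its support, a current is positive on some tuple of Lipschitz functions [Lemma~\ref{test-exists}]. A local isometry carries that tuple to the range without changing its Lipschitz bounds or its value. Flat convergence is uniform on such tuples, so the limit of the ranges has a definite amount of mass near the image points. This is inequality (\ref{key}). Since that limit has finite mass, the image points subconverge [Lemma~\ref{packing}].

Several ideas are borrowed. The plan of first ruling out disappearance and then diagonalizing is Sormani's, as is the use of disjoint balls in Lemma~\ref{packing}. Estimate (\ref{test-flat}) is the easy half of Whitney's duality for the flat norm \cite{Whitney}. When the maps are global isometries, Theorem~\ref{AA-isom} is closely related to the uniqueness of flat limits proven by Wenger \cite[Theorem 1.3]{Wenger} and Lang-Wenger \cite[Section 3.3]{LW}. Passing between two ambient spaces by Lipschitz extension is a device already found in that work. The contribution here is the observation that extending one localized tuple replaces the whole analysis of balls.

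Section~\ref{sect-back} lists the facts which are assumed. The proofs of the two Arzela-Ascoli Theorems occupy Sections~\ref{sect-points}--\ref{sect-isom} and quote no result of \cite{Sor}. Section~\ref{sect-further} is not needed for them. There the limit map is shown to be current preserving [Proposition~\ref{preserving}], as suggested in \cite[Remark 8.3]{Sor}, and the other two principal theorems of \cite{Sor} are recovered [Theorems~\ref{BW} and~\ref{GH}].

\section{Background}\label{sect-back}

Throughout, $Z$ and $Z'$ are complete metric spaces, $d$ denotes the distance in whichever space is at hand, and $B(z,r)$ is an open ball. A real $1$-Lipschitz function $g$ on a nonempty set $A\subset Z$ has the $1$-Lipschitz extension $z\mapsto \inf_{a\in A}(g(a)+d(a,z))$, due to McShane \cite{McShane}.

\subsection{Review of Currents}

The following is taken from Sections 2 and 3 of Ambrosio-Kirchheim \cite{AK}. An $m$ dimensional current $T$ on $Z$ is a multilinear functional on tuples $\omega=(f,\pi)=(f,\pi_1,\dots,\pi_m)$ of real Lipschitz functions with $f$ bounded, subject to axioms of locality, continuity and finite mass. Its mass measure $\|T\|$ is the least finite Borel measure such that
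\be\label{mass}
|T(f,\pi)|\le \prod_{k=1}^m \Lip(\pi_k)\int_Z |f|\,d\|T\|
\ee
for all tuples, and $\mass(T)=\|T\|(Z)$. This measure is concentrated on its support, $\spt T$, which is closed and separable. By (\ref{mass}) one may allow $f$ to be any bounded Borel function. Boundaries, restrictions and push forwards are given by
$$
\partial V(f,\pi)=V(1,f,\pi),\quad
(T\rstr A)(f,\pi)=T(1_Af,\pi),\quad
\psi_\#T(\omega)=T(\omega\circ\psi).
$$
The number $T(\omega)$ depends only on the values of $\omega$ on $\spt T$, and hence only on its values on any set of full $\|T\|$ measure. So $\psi$ need only be defined and Lipschitz on such a set.

\subsection{Review of Intrinsic Flat Convergence}

Write $\intcurr_m(Z)$ for the integral currents of \cite{AK}. Their flat distance is
$$
d_F^Z(S,T)=\inf\{\mass(U)+\mass(V):\ S-T=U+\partial V\},
$$
where $U\in\intcurr_m(Z)$ and $V\in\intcurr_{m+1}(Z)$.

An integral current space $M=(X,d,T)$ consists of a metric space $X$ and a current $T\in\intcurr_m(\bar X)$ on its completion, such that $X$ is the set, $\set(T)$, of points where $\|T\|$ has positive lower $m$ dimensional density \cite{SW}. Then $\bar X=\spt T$, and $\|T\|$ is concentrated on $X$ \cite[Theorem 4.6]{AK}. The zero space, $\zero$, has $T=0$ and $X=\emptyset$. The intrinsic flat distance $d_{\mathcal F}$ is the infimum of $d_F^Z$ over all distance preserving embeddings of two such spaces into a common $Z$. Gluing nearly optimal choices of $Z$ together yields the following.

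\begin{thm}[{\cite[Theorems 4.2 and 4.3]{SW}}]\label{embed}
If $M_i=(X_i,d_i,T_i)\Fto M_\infty=(X_\infty,d_\infty,T_\infty)$, where $M_\infty$ may be $\zero$, then there are a complete separable metric space $Z$ and distance preserving maps $\varphi_i:\bar X_i\to Z$, $i\le\infty$, with $d_F^Z(\varphi_{i\#}T_i,\varphi_{\infty\#}T_\infty)\to0$.
\end{thm}

Whenever $M_i\Fto M_\infty$, an arbitrary choice of such embeddings is fixed and dropped from the notation. Thus
$$
\bar X_i=\spt T_i\subset Z \qquad\text{and}\qquad
\epsilon_i:=d_F^Z(T_i,T_\infty)\to 0,
$$
and points converge when they converge in $Z$. A sequence $p_i\in X_i$ need only be defined for large $i$. For a second sequence $M'_i\Fto M'_\infty$ the same notation is used with primes.

\section{Tests and Converging Points}\label{sect-points}

\begin{defn}
For $z\in Z$ and $0<r\le1$, let $\tau_{z,r}=\max\{r-d(z,\cdot),0\}$. A \emph{$(z,r)$-test} is a tuple $\omega=(f,\pi)$ of $1$-Lipschitz functions on $Z$ with $|f|\le\tau_{z,r}$.
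\end{defn}

Every $(z,r)$-test $\omega$ satisfies
\begin{align}
|T(\omega)|&\le \|T\|(B(z,r)),\label{test-mass}\\
|S(\omega)-T(\omega)|&\le d_F^Z(S,T).\label{test-flat}
\end{align}
Both follow from (\ref{mass}). For the second, note that if $S-T=U+\partial V$, then the left side is $|U(f,\pi)+V(1,f,\pi)|\le\mass(U)+\mass(V)$.

\begin{lem}\label{test-exists}
Let $M_i\Fto M_\infty$ and $p\in\bar X_\infty$. For each $r\in(0,1]$ there is a $(p,r)$-test $\omega$ with $T_\infty(\omega)>0$. Consequently there are $p_i\in X_i$ with $p_i\to p$.
\end{lem}

The last assertion is known; see \cite[Lemma 3.4]{Sor}.

\begin{proof}
Let $\tau=\tau_{p,r}$. If $T_\infty(\tau g,\pi)=0$ for every tuple $(g,\pi)$, then $T_\infty(g,\pi)=T_\infty((1-\tau)g,\pi)$, so $\|T_\infty\|\le(1-\tau)\|T_\infty\|$ by minimality of the mass measure. This is impossible since $p\in\spt T_\infty$. So some $T_\infty(\tau g,\pi)$ is nonzero, and multiplying the entries by suitable small constants gives $\omega$.

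By (\ref{test-flat}), $T_i(\omega)>0$ for large $i$, and then $X_i$ meets $B(p,r)$ by (\ref{test-mass}). As $r$ is arbitrary, $d(p,X_i)\to0$.
\end{proof}

\begin{lem}\label{packing}
Let $\mu$ be a finite Borel measure on $Z$ and let $z_i\in Z$. If $\liminf_{i\to\infty}\mu(B(z_i,r))>0$ for arbitrarily small $r>0$, then a subsequence of $z_i$ converges to a point of $\spt\mu$.
\end{lem}

\begin{proof}
By monotonicity the hypothesis holds for every $r>0$. Since $\mu$ is finite, there is no $r$ for which infinitely many of the $B(z_i,r)$ are pairwise disjoint. So $\{z_i\}$ is totally bounded, and a subsequence converges to some $z\in Z$. Each $B(z,2r)$ contains $B(z_i,r)$ for infinitely many $i$, and so has positive measure.
\end{proof}

\section{Limits of Lipschitz Functions}\label{sect-Lip}

The next theorem is the classical diagonal argument, stated so that it can be reused in Section~\ref{sect-isom}. The case where $W$ is compact and $\delta=\infty$ is Sormani's first Arzela-Ascoli Theorem \cite[Theorem 6.1]{Sor}.

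\begin{thm}\label{AA-Lip}
Let $M_i\Fto M_\infty$, let $W$ be a complete metric space, and fix $K>0$ and $\delta\in(0,\infty]$. Let $F_i:X_i\to W$ satisfy
\be\label{lip}
d(F_i(x),F_i(y))\le K\,d(x,y)\quad\text{whenever } d(x,y)<\delta.
\ee
Assume that $W$ is compact, or merely that $\{F_i(p_i)\}$ is precompact whenever $p_i\in X_i$ converge to a point of $\bar X_\infty$. Then there are a subsequence and a map $F_\infty:\bar X_\infty\to W$ satisfying (\ref{lip}) such that
\be\label{conv}
F_i(p_i)\to F_\infty(p)\quad\text{whenever } p_i\in X_i \text{ and } p_i\to p\in\bar X_\infty.
\ee
\end{thm}

\begin{proof}
Let $Q\subset\bar X_\infty$ be countable and dense. For each $q\in Q$ choose $q_i\in X_i$ converging to $q$, by Lemma~\ref{test-exists}. Pass to a diagonal subsequence along which every $F_i(q_i)$ has a limit $w_q$. If $p_i\to p\in\bar X_\infty$ and $q\in Q\cap B(p,\delta)$, then (\ref{lip}) gives
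$$
\limsup_{i\to\infty} d(F_i(p_i),w_q)\le K\,d(p,q).
$$
The right side can be made arbitrarily small. So $F_i(p_i)$ is Cauchy and its limit depends only on $p$. By Lemma~\ref{test-exists} this defines $F_\infty(p)$ for all $p\in\bar X_\infty$, and (\ref{lip}) passes to the limit.
\end{proof}

Note that (\ref{conv}) also applies to points $p_i$ given only along a further subsequence, since Lemma~\ref{test-exists} supplies the missing terms.

\section{Limits of Local Isometries}\label{sect-isom}

This section contains the main theorem, which is \cite[Theorem 8.1]{Sor}.

\begin{thm}\label{AA-isom}
Let $M_i\Fto M_\infty$ and $M'_i\Fto M'_\infty$, and fix $\delta>0$. Let $F_i:X_i\to X'_i$ be maps such that, for every $x\in X_i$,
\be\label{iso}
F_i \text{ maps } X_i\cap B(x,\delta)\text{ isometrically onto } X'_i\cap B(F_i(x),\delta)
\ee
and
\be\label{cur}
F_{i\#}(T_i\rstr B(x,r))=T'_i\rstr B(F_i(x),r)
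\quad\text{for almost every } r\in(0,\delta).
\ee
Then a subsequence converges, in the sense of (\ref{conv}), to a map
$$
F_\infty:\bar X_\infty\to\bar X'_\infty
$$
which takes $\bar X_\infty\cap B(p,\delta)$ isometrically onto $\bar X'_\infty\cap B(F_\infty(p),\delta)$ for every $p\in\bar X_\infty$. If the $F_i$ are surjective, so is $F_\infty$.

In particular, $M_\infty\ne\zero$ implies $M'_\infty\ne\zero$. If the $F_i$ are surjective, then $M_\infty=\zero$ implies $M'_\infty=\zero$.
\end{thm}

\begin{rmrk}
In \cite{Sor} the maps are isometries between closed balls of radius $\delta$, which implies (\ref{iso}). The spaces need not be precompact, and no uniform bound on mass or diameter is assumed. When $M_\infty=\zero$, the map $F_\infty$ is the empty map, and this case needs no separate treatment.
\end{rmrk}

The theorem rests on the following lemma. Its hypotheses pass to subsequences, so it may be applied along any subsequence.

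\begin{lem}\label{transfer}
Under the hypotheses of Theorem~\ref{AA-isom}, let $p_i\in X_i$ and $p'_i=F_i(p_i)$.
\begin{enumerate}
\item[(a)] If $p_i$ converges to a point of $\bar X_\infty$, then a subsequence of $p'_i$ converges to a point of $\bar X'_\infty$.
\item[(b)] If $p'_i$ converges to a point of $\bar X'_\infty$, then a subsequence of $p_i$ converges to a point of $\bar X_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $p_i\to p\in\bar X_\infty$. Almost every $r<\min\{\delta,1\}$ satisfies (\ref{cur}) at $x=p_i$ for all $i$. Fix such an $r$. By Lemma~\ref{test-exists} there is a $(p,r/2)$-test $\omega=(f,\pi)$ with $T_\infty(\omega)>0$. It is a $(p_i,r)$-test as soon as $d(p_i,p)\le r/2$.

By (\ref{iso}), $F_i$ restricts to an isometry $G_i$ from $B_i=X_i\cap B(p_i,r)$ onto $B'_i=X'_i\cap B(p'_i,r)$. Extend the entries of $\omega\circ G_i^{-1}$ to $1$-Lipschitz functions on $Z'$, and replace the first of them, $g$, by
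$$
\max\{-\tau_{p'_i,r},\,\min\{g,\tau_{p'_i,r}\}\}.
$$
This changes nothing on $B'_i$, because $|f|\le\tau_{p_i,r}=\tau_{p'_i,r}\circ G_i$ on $B_i$. The result is a $(p'_i,r)$-test $\omega'_i$ with $\omega'_i\circ G_i=\omega$ on $B_i$. By (\ref{cur}),
\be\label{same}
T'_i(\omega'_i)=(T'_i\rstr B'_i)(\omega'_i)=(T_i\rstr B_i)(\omega)=T_i(\omega).
\ee
Now (\ref{test-mass}), (\ref{test-flat}) and (\ref{same}) give
\be\label{key}
\|T'_\infty\|(B(p'_i,r))\ \ge\ T'_\infty(\omega'_i)
\ \ge\ T_i(\omega)-\epsilon'_i
\ \ge\ T_\infty(\omega)-\epsilon_i-\epsilon'_i.
\ee
The right side tends to $T_\infty(\omega)>0$, so Lemma~\ref{packing} with $\mu=\|T'_\infty\|$ proves (a). Since $G_i^{-1}$ is also a current preserving isometry, exchanging the two sides proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AA-isom}]
If $p_i\to p\in\bar X_\infty$, then by Lemma~\ref{transfer}(a) every subsequence of $F_i(p_i)$ subconverges to a point of $\bar X'_\infty$. So Theorem~\ref{AA-Lip}, with $W=Z'$ and $K=1$, provides a subsequence and a limit map $F_\infty:\bar X_\infty\to\bar X'_\infty$.

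Fix $p\in\bar X_\infty$ and $p_i\to p$. Any two points of $\bar X_\infty\cap B(p,\delta)$ are limits of points of $X_i$ which eventually lie in $B(p_i,\delta)$. By (\ref{iso}) and (\ref{conv}), $F_\infty$ preserves the distance between them.

It remains to find preimages. Let $y\in\bar X'_\infty$, and choose $y_i\in X'_i$ converging to $y$ by Lemma~\ref{test-exists}. If $y_i=F_i(x_i)$ for large $i$, then by Lemma~\ref{transfer}(b) the $x_i$ subconverge to some $x\in\bar X_\infty$, and $F_\infty(x)=y$ by (\ref{conv}). Such $x_i$ exist when the $F_i$ are surjective, so in that case $F_\infty$ is surjective. They also exist when $d(y,F_\infty(p))<\delta$, since then (\ref{iso}) provides $x_i$ with $d(x_i,p_i)=d(y_i,F_i(p_i))$ for large $i$. In that case $d(x,p)=d(y,F_\infty(p))<\delta$, as required.
\end{proof}

\begin{example}
The balls in the conclusion cannot be taken closed, even if those in (\ref{iso}) are. Let $C$ be an oriented circle of diameter $\delta$, give $C\times\R$ the maximum metric, and let $F_i$ project $X_i=C\times\{0,\delta+1/i\}$ onto $X'_i=C$. These maps are current preserving isometries on closed balls of radius $\delta$. In the limit, $C\times\{0,\delta\}$, such a ball is the whole space, which is not isometric to $C$.
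\end{example}

\section{Further Consequences}\label{sect-further}

The construction in Lemma~\ref{transfer} also shows that (\ref{cur}) survives in the limit.

\begin{prop}\label{preserving}
In Theorem~\ref{AA-isom}, for all $p\in\bar X_\infty$ and $R\in(0,\delta]$,
\be\label{cur-limit}
F_{\infty\#}(T_\infty\rstr B(p,R))=T'_\infty\rstr B(F_\infty(p),R).
\ee
\end{prop}

\begin{proof}
Rescale $Z$ and $Z'$ so that $\delta\le1$. Take $p_i\to p$, so that $p'_i=F_i(p_i)\to p'=F_\infty(p)$. Let $\omega'$ be a $(p',s)$-test with $s<R$, and choose $r\in(s,R)$ satisfying (\ref{cur}) at every $p_i$. For large $i$, $\omega'$ is a $(p'_i,r)$-test. As in (\ref{same}), with the sides exchanged, there are $(p_i,r)$-tests $\omega_i$ equal to $\omega'\circ F_i$ on $X_i\cap B(p_i,r)$ with $T_i(\omega_i)=T'_i(\omega')$. By (\ref{test-flat}), $T_\infty(\omega_i)\to T'_\infty(\omega')$.

The entries of $\omega_i$ are $1$-Lipschitz and $\omega_i(p_i)\to\omega'(p')$. Since $Z$ is separable, a subsequence converges pointwise to a $(p,r)$-test $\omega$. By (\ref{conv}), $\omega=\omega'\circ F_\infty$ on $\bar X_\infty\cap B(p,r)$. The continuity axiom says that a current is continuous under pointwise convergence of uniformly Lipschitz $\pi_k$. Together with (\ref{mass}) and dominated convergence, it gives $T_\infty(\omega)=\lim T_\infty(\omega_i)=T'_\infty(\omega')$.

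Thus the two sides of (\ref{cur-limit}) agree on $\omega'$. By multilinearity they agree on every tuple whose first entry vanishes outside some $B(p',t)$ with $t<R$. Both sides are concentrated on the open ball $B(p',R)$, so cutting off the first entry and applying (\ref{mass}) shows that they agree on all tuples.
\end{proof}

The last two theorems have restrictions of integral currents in their statements, so for them the Slicing Theorem is used \cite[Theorems 5.6 and 5.7]{AK}. It says that if $V$ is an integral current and $\rho:Z\to\R$ is $1$-Lipschitz, then for almost every $r$, writing $A=\{\rho<r\}$, the currents $V\rstr A$ and $\langle V,\rho,r\rangle=\partial(V\rstr A)-(\partial V)\rstr A$ are integral, and
\be\label{slice}
\int_\R\mass(\langle V,\rho,r\rangle)\,dr\le\mass(V).
\ee
Given $M_i\Fto M_\infty$, write $T_i-T_\infty=U_i+\partial V_i$ with $\mass(U_i)+\mass(V_i)<a_i\to0$. Restricting this identity to $A$ gives, for almost every $r$,
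\be\label{cut}
d_F^Z(T_i\rstr A,\,T_\infty\rstr A)\le a_i+\mass(\langle V_i,\rho,r\rangle).
\ee

\begin{thm}[{\cite[Theorem 7.1]{Sor}}]\label{BW}
Let $M_i\Fto M_\infty$ and $p_i\in X_i$, and let $S(p_i,r)$ be the integral current space determined by $T_i\rstr B(p_i,r)$. If
$$
\liminf_{i\to\infty}d_{\mathcal F}(S(p_i,r),\zero)>0
$$
for almost every $r$ in some interval $(0,r_0)$, then a subsequence of $p_i$ converges to a point of $\bar X_\infty$.
\end{thm}

\begin{proof}
Pass to a subsequence with $\sum a_i<\infty$, and let $\rho_i=d(p_i,\cdot)$. By (\ref{slice}), $\sum_i\mass(\langle V_i,\rho_i,r\rangle)$ is finite for almost every $r$. So for almost every $r$, (\ref{cut}) gives
$$
d_{\mathcal F}(S(p_i,r),\zero)\le\|T_\infty\|(B(p_i,r))+o(1),
$$
and Lemma~\ref{packing} applies.
\end{proof}

\begin{thm}[{\cite[Theorem 5.1]{Sor}}]\label{GH}
Let $M_i\Fto M_\infty\ne\zero$, with all the spaces precompact. Then there are integral currents $S_i$, each a restriction of $T_i$ to an open set, such that $\set(S_i)\to\bar X_\infty$ in the Gromov-Hausdorff sense and $\liminf_{i\to\infty}\mass(S_i)\ge\mass(T_\infty)$.
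\end{thm}

\begin{proof}
By Lemma~\ref{test-exists}, the $1$-Lipschitz functions $d(\cdot,X_i)$ tend to $0$ pointwise on the compact set $\bar X_\infty$. So their maxima $\eta_i$ on that set tend to $0$. Let $\rho=d(\cdot,\bar X_\infty)$. By (\ref{slice}) and (\ref{cut}), there is $r_i\in(\eta_i,\eta_i+\sqrt{a_i})$ such that $S_i=T_i\rstr\{\rho<r_i\}$ is integral and $d_F^Z(S_i,T_\infty)\le a_i+\sqrt{a_i}$. The mass inequality follows from the lower semicontinuity of mass under weak convergence \cite[Section 3]{AK}. Finally,
$$
X_i\cap\{\rho<r_i\}\subset\set(S_i)\subset\{\rho\le r_i\},
$$
so the Hausdorff distance from $\set(S_i)$ to $\bar X_\infty$ is at most $r_i\to0$.
\end{proof}

\end{document}
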